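\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic differences and logarithmic derivatives]
{On the Chiang--Feng relation between logarithmic differences and
logarithmic derivatives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D30, 30D35, 39A05}
\keywords{Difference operators, logarithmic derivative, Hadamard
factorization, exceptional sets}

\begin{abstract}
Chiang and Feng showed that the logarithmic difference
$\log\big(f(z+\eta)/f(z)\big)$ of a finite order meromorphic function
equals $\eta f'(z)/f(z)$ modulo $2\pi i$, up to a sharp remainder, when
$|z|$ avoids a set of finite logarithmic measure. We give a short proof
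of their theorem for all finite orders. The logarithmic derivative of
each Weierstrass factor is integrated along a semicircle that bends away
from its zero, and the exceptional set comes from one convergent
integral. The proof needs neither Cartan's lemma nor a decomposition into
annuli. The same integral yields their estimate of higher order
difference quotients, without induction.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\eta\ne0$ is a fixed complex number,
$\Delta f(z)=f(z+\eta)-f(z)$, and $r=|z|$. For a meromorphic function
$f\not\equiv0$ in $\mathbf C$, we write $\sigma$ for its order and
$\lambda$ for the larger of the exponents of convergence of its zeros and
of its poles. A set $E\subset(1,\infty)$ has \textit{finite logarithmic
measure} if $\int_E dr/r<\infty$. All $O$-terms refer to $r\to\infty$ and
are uniform in $\arg z$. Their constants may depend on $f$, $\eta$ and
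the other fixed parameters.
\medskip

The quotient $f(z+\eta)/f(z)$ plays much the same part for difference
equations as $f'/f$ does for differential equations. Its proximity
function was estimated independently by Halburd and Korhonen \cite{HK}
and by Chiang and Feng \cite{CF1}. The latter paper also contains a
counterpart of Gundersen's pointwise bound \cite{Gund} for $f'/f$; see
\cite{DHW} for refinements of the exceptional sets. In \cite{CF2}, Chiang
and Feng linked the two quotients by the relation
\begin{equation}\label{E:intro-1}
  \frac{f(z+\eta)}{f(z)}
  =\exp\Big(\eta\frac{f'(z)}{f(z)}+O(r^{\beta+\varepsilon})\Big),
\end{equation}
with $\beta$ as in \eqref{E:beta} below. For $\sigma<1$ they went on to
obtain
\begin{equation}\label{E:intro-2}
  \frac{\Delta^kf(z)}{f(z)}=\eta^k\frac{f^{(k)}(z)}{f(z)}
  +O\big(r^{(k+1)(\sigma-1)+\varepsilon}\big).
\end{equation}
Both hold for $r$ outside a set of finite logarithmic measure.
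\medskip

The proof of \eqref{E:intro-1} in \cite{CF2}, the only one known to us,
compares the complex Poisson--Jensen formula at $z$ and $z+\eta$ with its
derivative. It bounds a boundary integral and four sums of logarithms,
applies Cartan's lemma in each of a sequence of annuli, and adds up the
projections of the exceptional discs. The sums are estimated once for
$\lambda<1$ and again for $\lambda\ge1$.

Our purpose is to prove \eqref{E:intro-1} more simply. The only result
on meromorphic functions that the proof quotes is Hadamard's
factorization theorem. The remainder in \eqref{E:intro-1} is additive
over the factors of $f$ and matters only modulo $2\pi i$, so
\textit{each factor may be given its own path from $z$ to $z+\eta$}. With
suitable semicircles as paths, all the zeros and poles, near or far, are
controlled by one positive series in $r$. A fractional power of that
series is then integrated over the whole half-line.
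\medskip

The closest earlier argument is that of Bergweiler and Langley
\cite[Lemma 3.3]{BL}. For $\sigma<1$ they integrate $f'/f$ from $z$ to
$z+\eta$, within a disc free of zeros and poles, and use a Cartan-type
estimate to show that $f(z+\eta)/f(z)\to1$ off an exceptional set. Such
discs are not available in general when $\lambda\ge1$: for $\sin\pi z$,
every segment $[r,r+1]$ contains a zero. We borrow two further devices.
Adjoining the translates $c-\eta$ to the zeros and poles $c$ comes from
\cite{CF1,CF2}. Raising a sum of simple fractions to a power less than
one, to make it integrable, is familiar from proofs of the lemma on the
logarithmic derivative and of its difference analogue (see
\cite{GO,HK,CF1}). There one integrates over the angle, whereas we
integrate over the radius.
\medskip

The theorem is stated in \S\ref{S:result}, with an example on its
sharpness, and proved in \S\ref{S:proof}. We derive \eqref{E:intro-2} in
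\S\ref{S:quotients} and comment on the method in \S\ref{S:conclusion}.

\section{The Logarithmic Difference Estimate}\label{S:result}

\begin{theorem}[Chiang and Feng {\cite[Theorem 2.1]{CF2}}]\label{T:main}
Suppose that $f\not\equiv0$ is meromorphic of finite order $\sigma$, and
put
\begin{equation}\label{E:beta}
  \beta=\begin{cases}
  \max\{\sigma-2,\,2\lambda-2\},&\lambda<1,\\
  \max\{\sigma-2,\,\lambda-1\},&\lambda\ge1.
  \end{cases}
\end{equation}
To each $\varepsilon>0$ there corresponds a set $E\subset(1,\infty)$ of
finite logarithmic measure such that, for $|z|=r\notin E\cup[0,1]$,
\begin{equation}\label{E:main}
  \frac{f(z+\eta)}{f(z)}
  =\exp\Big(\eta\frac{f'(z)}{f(z)}+O(r^{\beta+\varepsilon})\Big).
\end{equation}
Equivalently, for a suitable integer $n_{z,\eta}$,
\begin{equation*}
  2\pi i\,n_{z,\eta}+\log\frac{f(z+\eta)}{f(z)}
  =\eta\frac{f'(z)}{f(z)}+O(r^{\beta+\varepsilon}).
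\end{equation*}
\end{theorem}

\begin{remark}
The sharpness of the exponents $\sigma-2$ and $2\lambda-2$ is discussed
in \cite[Example 2.2]{CF2}. The example below, which is not needed for
the proof, shows that the remaining exponent $\lambda-1$ cannot be
lowered either.
\end{remark}

\begin{example}
Let $\eta=1$ and $\lambda\ge1$. Take an integer $q>\lambda$ and set
\[
  f(z)=\prod_{n=1}^\infty\Big(1-\Big(\frac{z}{2n}\Big)^q\Big)^{m_n},
  \qquad m_n=\lceil n^{\lambda-1}\rceil .
\]
The zeros of $f$ have exponent of convergence $\lambda$. As $f$ is a
canonical product of genus zero in $z^q$, its order is also $\lambda$.
For distinct positive $x$ and $c$,
\[
  \frac{d^2}{dx^2}\log|x^q-c^q|
  =-\frac{qx^{q-2}\big(x^q+(q-1)c^q\big)}{(x^q-c^q)^2}<0 .
\]
When $x>c$ this is at most $-1/\big(q(x-c)^2\big)$, because
$x^q-c^q\le qx^{q-1}(x-c)$. Hence $(\log|f|)''\le-m_n/(4q)$ on
$(2n,2n+2)$, and Taylor's formula gives
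\[
  \log\Big|\frac{f(x+1)}{f(x)}\Big|-\frac{f'(x)}{f(x)}
  \le-\frac{m_n}{8q}\le-\frac1{8q}\Big(\frac x3\Big)^{\lambda-1},
  \qquad 2n<x<2n+1 .
\]
The union of these intervals has infinite logarithmic measure.
\end{example}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Preliminary results}

Let $p$ be the integer part of $\lambda$, and let
\[
  W(u)=(1-u)\exp\Big(\sum_{j=1}^p\frac{u^j}{j}\Big),
  \qquad\text{so that}\qquad \frac{W'(u)}{W(u)}=\frac{u^p}{u-1}.
\]
Hadamard's factorization theorem for meromorphic functions
(\cite[Chap. II]{Nev}, \cite[Chap. 2]{GO}) states that
$\lambda\le\sigma$ and $f=z^me^{Q}P_1/P_2$. Here $m$ is an integer, $Q$
is a polynomial of degree at most $\sigma$, and $P_1$, $P_2$ are the
canonical products of the non-zero zeros and poles. Their genera are at
most $p$, and raising both to $p$ changes $Q$ only by a polynomial of
degree at most $p\le\sigma$. After separating finitely many factors, we
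may therefore write
\begin{equation}\label{E:Hadamard}
  f(z)=R(z)e^{Q(z)}\prod_{n\ge1}W(z/c_n)^{e_n},\qquad \deg Q\le\sigma .
\end{equation}
Here $R$ is rational, the $c_n$ are the zeros ($e_n=1$) and poles
($e_n=-1$) with $|c_n|>|\eta|$, repeated according to multiplicity, and
the product converges absolutely and locally uniformly away from the
$c_n$. It may be finite or empty.

The first lemma supplies the exceptional set, and the second the paths.

\begin{lemma}\label{L:radial}
Let $0\le p\le\lambda<\mu<p+1$, and let $(t_j)$ be positive numbers with
$\sum_jt_j^{-a}<\infty$ for every $a>\lambda$. Then
\begin{equation}\label{E:S}
  S(r):=\sum_j\frac{(r/t_j)^p}{|r-t_j|}\le r^{\mu-1}
\end{equation}
for all $r>1$ outside a set $E$ of finite logarithmic measure.
\end{lemma}

\begin{proof}
Fix $s$ with $\lambda/\mu<s<1$. We use the inequality
$(\sum x_j)^s\le\sum x_j^s$ for $x_j\ge0$, and substitute $r=t_jx$ in the
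$j$th term, to obtain
\[
  \int_0^\infty\Big(\frac{S(r)}{r^{\mu-1}}\Big)^s\frac{dr}{r}
  \le\Big(\sum_jt_j^{-s\mu}\Big)
  \int_0^\infty\Big(\frac{x^{p+1-\mu}}{|x-1|}\Big)^s\frac{dx}{x}.
\]
The sum converges since $s\mu>\lambda$. The last integral converges at
$0$, $1$ and $\infty$ since $\mu<p+1$, $s<1$ and $\mu>p$, respectively.
On the set $E$ where \eqref{E:S} fails we have
$(S(r)/r^{\mu-1})^s>1$, so $\int_Edr/r<\infty$.
\end{proof}

\begin{lemma}\label{L:arc}
Let $a,b,c\in\mathbf C$ with $a\ne b$. Then
$|w-c|\ge\min\{|a-c|,\,|b-c|\}$ for all $w$ on one of the two semicircles
with endpoints $a$ and $b$.
\end{lemma}

\begin{proof}
After a similarity we may assume that $\{a,b\}=\{-1,1\}$ and $c=x-iy$
with $y\ge0$. For $0\le\theta\le\pi$,
\[
  |e^{i\theta}-c|^2=1+|c|^2-2x\cos\theta+2y\sin\theta
  \ge1+|c|^2-2|x|=\min_\pm|c\pm1|^2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

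\begin{proof}
Choose $\mu$ with $\lambda<\mu<\min\{p+1,\,\lambda+\varepsilon/2\}$. Let
$(t_j)$ list all the numbers $|c_n|$ and $|c_n-\eta|$, with repetitions.
They are positive and $|c_n-\eta|\sim|c_n|$, so Lemma \ref{L:radial}
applies and gives a set $E$. Since a bounded interval may be added to
$E$, it is enough to consider large $r=|z|\notin E$. In particular,
$r>|\eta|$, and $r\ne t_j$ for all $j$ because $S(r)$ is finite.

The logarithmic derivatives of $Re^Q$ and of $W(w/c_n)$ are
\[
  h_0(w)=\frac{R'(w)}{R(w)}+Q'(w),\qquad
  h_n(w)=\frac{(w/c_n)^p}{w-c_n}\quad(n\ge1).
\]
Let $\gamma_0$ be the segment from $z$ to $z+\eta$. For $n\ge1$, let
$\gamma_n$ be the semicircle from $z$ to $z+\eta$ that Lemma \ref{L:arc}
assigns to $c=c_n$. Every path has length less than $2|\eta|$ and lies in
the disc $|w-z|\le|\eta|$. Put
\[
  \delta_n=\int_{\gamma_n}\big(h_n(w)-h_n(z)\big)\,dw\qquad(n\ge0).
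\]
Since $h_0'(w)=O(|w|^{-2})+Q''(w)=O(|w|^{\sigma-2})$, we have
\begin{equation}\label{E:delta-0}
  \delta_0=O(r^{\sigma-2}).
\end{equation}

Now let $n\ge1$ and $M_n=\max_{\gamma_n}|h_n|$. By Lemma \ref{L:arc}, all
$w\in\gamma_n$ satisfy
\[
  |w-c_n|\ge\min\big\{|z-c_n|,\,|z-(c_n-\eta)|\big\}\ge|r-t|>0,
\]
where $t$ is one of $|c_n|$ and $|c_n-\eta|$. As $|w|\le2r$ and
$t\le2|c_n|$, it follows that $M_n\le(4r/t)^p/|r-t|$. Thus
$\sum M_n\le4^pS(r)\le4^pr^{\mu-1}$, and
\begin{equation}\label{E:delta-1}
  \sum_{n\ge1}|\delta_n|\le4|\eta|\sum_{n\ge1}M_n=O(r^{\mu-1}).
\end{equation}
If $\lambda<1$, then $p=0$ and $h_n(w)-h_n(z)=(z-w)h_n(w)h_n(z)$, so this
improves to
\begin{equation}\label{E:delta-2}
  \sum_{n\ge1}|\delta_n|\le2|\eta|^2\sum_{n\ge1}M_n^2
  \le2|\eta|^2\Big(\sum_{n\ge1}M_n\Big)^2=O(r^{2\mu-2}).
\end{equation}

Finally, the function with logarithmic derivative $h_n$ has no zero or
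pole on $\gamma_n$. The ratio of its values at $z+\eta$ and $z$ is
therefore $\exp\int_{\gamma_n}h_n\,dw=\exp(\eta h_n(z)+\delta_n)$. We
multiply these ratios according to \eqref{E:Hadamard} and use
$f'/f=h_0+\sum_{n\ge1}e_nh_n$. The result is
\[
  \frac{f(z+\eta)}{f(z)}
  =\exp\Big(\eta\frac{f'(z)}{f(z)}+\delta_0+\sum_{n\ge1}e_n\delta_n\Big),
\]
which is \eqref{E:main}, by \eqref{E:delta-0}--\eqref{E:delta-2} and the
choice of $\mu$.
\end{proof}

\section{Difference Quotients Estimates}\label{S:quotients}

\subsection{Main result}

In \cite{CF2}, the relation \eqref{E:intro-2} is deduced from Theorem
\ref{T:main} by induction on $k$, with the help of Gundersen's estimate
and a bound for the order of $\Delta^kf$. It also follows directly from
Lemma \ref{L:radial}. As in \cite{BL} and \cite{CF3} we use a Taylor
expansion, but we bound its remainder by Cauchy's inequalities.

\begin{theorem}[Chiang and Feng {\cite[Theorems 4.1 and 5.2]{CF2}}]
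\label{T:quotients}
Suppose that $f\not\equiv0$ is meromorphic of order $\sigma<1$. Given an
integer $k\ge1$ and $\varepsilon>0$, the relation \eqref{E:intro-2} holds
for $|z|=r>1$ outside a set of finite logarithmic measure.
\end{theorem}

\subsection{Proof of Theorem \ref{T:quotients}}

\begin{proof}
Choose $\mu$ with $\sigma<\mu<\min\{1,\,\sigma+\varepsilon/(k+1)\}$, and
let $c$ run through all zeros and poles of $f$, with multiplicity. Lemma
\ref{L:radial}, applied with $p=0$ to the non-zero numbers $|c|$, gives
\[
  \sum_c\frac1{|z-c|}\le r^{\mu-1}+O(1/r)\le2r^{\mu-1}
\]
for large $r\notin E$. Since $Q$ is constant in \eqref{E:Hadamard},
\[
  F(w):=\frac{f(z+w)}{f(z)}=\prod_c\Big(1+\frac{w}{z-c}\Big)^{\pm1}.
\]
Put $\rho=r^{1-\mu}/4$. For $|w|\le\rho$ we have
$\sum_c|w/(z-c)|\le1/2$. As $|1+u|^{\pm1}\le e^{2|u|}$ for $|u|\le1/2$,
the function $F$ is analytic and $|F|\le e$ on this disc. Its $j$th Taylor
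coefficient thus has modulus at most $e\rho^{-j}$. Once $r$ is so large
that $\rho\ge2k|\eta|$, we obtain
\[
  F(w)=\sum_{j=0}^k\frac{f^{(j)}(z)}{f(z)}\,\frac{w^j}{j!}+O(\rho^{-k-1}),
  \qquad |w|\le k|\eta|.
\]
Take the $k$th difference in $w$ at $w=0$, which involves only the points
$0,\eta,\dots,k\eta$. It sends $F$ to $\Delta^kf(z)/f(z)$, annihilates
$w^j$ for $j<k$, and sends $w^k/k!$ to $\eta^k$. Since
$\rho^{-k-1}=O(r^{(k+1)(\sigma-1)+\varepsilon})$, this proves
\eqref{E:intro-2}.
\end{proof}

\section{Concluding Remarks}\label{S:conclusion}

The proof accounts for each exponent in \eqref{E:beta}. The factor $Re^Q$
contributes $\sigma-2$, with no $\varepsilon$. The zeros and poles
contribute $O(S(r))$ in general and $O(S(r)^2)$ when $\lambda<1$, whence
the exponents $\lambda-1$ and $2\lambda-2$. No branch of the logarithm
has to be selected, since a change of path alters $\delta_n$ by a multiple
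of $2\pi i$.

Finite order is essential to \eqref{E:Hadamard}, and the fractional power
in Lemma \ref{L:radial} costs a factor $r^\varepsilon$. Neither matters
for the theorems above. For functions of infinite order, or for bounds
with only logarithmic losses, the methods of \cite{Gund,CF1} remain the
appropriate ones.

\end{document}
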